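\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ms}{\mathrm{ms}}
\newcommand{\mir}{\operatorname{mir}}
\newcommand{\dual}{\operatorname{dual}}
\newcommand{\stat}{\operatorname{stat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\qbm}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{-1}}
\newcommand{\isep}{\mathrel{{.}\,{.}}\nobreak}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
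\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Tamari intervals, weighted trees and the $q=-1$ phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the bijection between Tamari intervals and blossoming trees (Fang, Fusy and Nadeau, 2025) to a bijection with the solutions of an explicit polynomial system, taken up to roots of unity. Duality of intervals becomes a change of sign, and the formulas for all intervals and for self-dual intervals come out of a single Hilbert series. This explains an observation of Reiner, answering a question of these authors. The explanation extends to intervals with any prescribed number of canopy agreements, whose $q$-analogues we show to have nonnegative coefficients, and to modern-synchronized intervals. For modern and Kreweras intervals, no product formula has the same property in all sizes.
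\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice $\Tam_n$ orders the binary trees with $n$ nodes by rotations. Chapoton~\cite{Cha06} proved that its number of intervals is the value at $q=1$ of
\begin{equation}\label{eq:In}
I_n(q)=\frac{[2]_q}{[n]_q[n+1]_q}\qb{4n+1}{n-1},
\end{equation}
where $[a]_q=1+q+\dots+q^{a-1}$, and $q$-factorials and $q$-binomial coefficients are defined as usual. A first bijective proof passes through planar triangulations~\cite{BB09,PS06}. Fang, Fusy and Nadeau~\cite{FFN} then found a direct bijection $\Phi$ to bicolored blossoming trees, under which the duality of intervals exchanges the two colors. For several families of intervals, their main theorem gives one formula for the whole family and a second one for its self-dual members. Reiner noticed that the number of self-dual intervals equals $I_n(-1)$, an instance of Stembridge's $q=-1$ phenomenon~\cite{Ste94}. The same coincidence for synchronized intervals is recorded in~\cite[Section~6.4]{FFN}, where a natural explanation is asked for.

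The $q$-analogues themselves have been studied from another side. Chapoton~\cite{Cha23} met them in connection with quasi-homogeneous singularities, checked their positivity by computer in small sizes, and noted that no statistic is known to account for~\eqref{eq:In}. Since $I_n(q)=\qb{4n+3}{n+1}/\qb{4n+3}{2}$, and similarly in the synchronized case, positivity follows from work of Gatzweiler and Krattenthaler~\cite{GK}. Yang and Zhong~\cite{YZ} have recently shown that such polynomial quotients are Hilbert series of complete intersections, see also~\cite{GLY}. These results concern the product formulas, and do not relate them to intervals or to duality. Bostan, Chyzak and Pilaud~\cite{BCP}, who also discuss $q$-analogues, showed that the intervals whose two canopies agree in $k+2$ positions are counted by the value at $q=1$ of
\begin{equation}\label{eq:J}
J_{n,k}(q)=\frac{[2]_q}{[n]_q[n+1]_q}\qb{n+1}{k+2}\qb{3n}{k}.
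\end{equation}
Related evaluations at roots of unity occur in the cyclic sieving results of~\cite{BR16,BMK}.

In this article, we explain Reiner's observation by turning intervals into points of an algebraic curve. In Section~\ref{sec:trees} we show that blossoming trees are exactly the weighted plane trees with certain prescribed vertex weights. Weighted trees are known to encode rational functions~\cite{PZ14,Koc}, and in Section~\ref{sec:algebra} we compute the Hilbert series of the curve formed by these functions. In Section~\ref{sec:main} we combine the two steps with $\Phi$. The resulting bijection gives both counting formulas at once, without a separate enumeration of symmetric trees. In Section~\ref{sec:counting} we extend the phenomenon to~\eqref{eq:J} for every $k$, prove that these polynomials are positive, and examine the remaining families of~\cite{FFN}.

Our results are gathered in the next theorem. Write
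\begin{equation}\label{eq:c}
\bigl(1+e_2t^2+e_3t^3+\dots+e_{n+1}t^{n+1}\bigr)^{3-\frac1{n+1}}=\sum_{j\geq0}c_j(e_2,\dots,e_{n+1})\,t^j,
\end{equation}
and let $X_n\subset\CC^n$ be the set of solutions of
\begin{equation}\label{eq:X}
c_j=0\quad(3n+3\leq j\leq 4n+1),\qquad c_{4n+2}=-1.
\end{equation}
A number $\lambda\in\CC^*$ acts by $e_i\mapsto\lambda^ie_i$, and $\mu_d$ is the group of $d$-th roots of unity.

\begin{theo}\label{theo:intro}
Let $n\geq1$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The bijection $\Phi$ lifts to a bijection between the intervals of $\Tam_n$ and $X_n/\mu_{2n+1}$. It sends duality to the action of $-1$, and the reflection involution of~\cite{FFN} to complex conjugation.
\item For the general, synchronized and modern-synchronized families, let $F(q)$ be given by Table~\ref{table}. There is an explicit graded ring with Hilbert series $F(q)/(1-q^2)$ whose components of large even (resp.\ odd) degree are the spaces of functions on the family that are even (resp.\ odd) under duality. Hence $F(1)$ counts the family and $F(-1)$ counts its self-dual members.
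\item For $0\leq k\leq n-1$, we have $J_{n,k}(q)\in\NN[q]$. Its values at $1$ and $-1$ count the intervals and the self-dual intervals with $k+2$ canopy agreements.
\item No quotient of products of $q$-integers has these two evaluations for modern intervals if $n\geq3$, or for Kreweras or infinitely modern intervals if $n\equiv3\pmod4$.
\end{enumerate}
\end{theo}

Section~\ref{sec:final} contains two further consequences. In particular, the intervals index the critical points of a deformation of the singularity considered by Chapoton, which gives a statistic with generating polynomial $I_n(q)$. This statistic is defined by interpolation. We have not found a combinatorial rule for one.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
\textbf{Family} & \textbf{$q$-analogue in size $n$}\\
\midrule
General & $\displaystyle\frac{[2]_q}{[n]_q[n+1]_q}\qb{4n+1}{n-1}$\\ \midrule
Synchronized & $\displaystyle\frac{[2]_q}{[n]_q[n+1]_q}\qb{3n}{n-1}$\\ \midrule
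Modern-synchronized & $\displaystyle\frac{[2]_q}{[n+1]_q}\qb{2n-1}{n-1}$\\ \midrule
$k+2$ canopy agreements & $\displaystyle\frac{[2]_q}{[n]_q[n+1]_q}\qb{n+1}{k+2}\qb{3n}{k}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Polynomials counting intervals at $q=1$ and self-dual intervals at $q=-1$.}
\label{table}
\end{table}

\section{Tamari intervals and their weighted representation}\label{sec:trees}

We fix $n\geq1$ and put $N=n+1$. We write $[a\isep b]$ for $\{a,a+1,\dots,b\}$. Plane trees are unrooted, and their isomorphisms preserve the orientation of the plane.

\subsection{Intervals and blossoming trees}

Let $\cI_n$ be the set of pairs $(T,T')$ with $T\leq T'$ in $\Tam_n$. The \emph{dual} of $(T,T')$ is $\mir(T,T')=(\mir T',\mir T)$, where $\mir$ exchanges left and right in a binary tree. The \emph{canopy} of a binary tree records, for its $n+1$ leaves in order, whether each is a left or a right child. An \emph{agreement} of $(T,T')$ is a position where the two canopies coincide. The first and last positions are always agreements. For $k\in[0\isep n-1]$, we let $\cI_{n,k}$ be the set of intervals with $k+2$ agreements, and we call those in $\cI_{n,n-1}$ \emph{synchronized}. For the definitions of modern, infinitely modern and Kreweras intervals we refer to~\cite[Section~4.3]{FFN}, as we only use results quoted from there.

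\begin{defn}
A \emph{blossoming tree} of size $n$ is a plane tree with $N$ \emph{nodes} joined by $n$ \emph{plain edges}, where each node also carries two pendant edges called \emph{buds}. The buds cut the neighborhood of a node into two \emph{sides}. The node is \emph{synchronized} if one side contains no plain edge. A \emph{bicoloring} makes one side of each node blue and the other red, so that every plain edge joins sides of different colors.
\end{defn}

Let $\cB_n$ be the set of bicolored blossoming trees of size $n$, and let $\dual$ denote the exchange of the two colors. We rely on the following results.

\begin{theo}[{\cite[Sections~4, 5.6 and 5.8]{FFN}}]\label{theo:FFN}
There is a bijection $\Phi:\cI_n\to\cB_n$ such that $\Phi\circ\mir=\dual\circ\,\Phi$, and such that the number of agreements of $I$ is the number of synchronized nodes of $\Phi(I)$.

It induces a bijection between modern-synchronized intervals of size $n$ and plane trees with $n$ edges, one of them marked, whose vertices are properly colored blue and red. Here too duality exchanges the colors.
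\end{theo}

The \emph{reflection involution} on $\cI_n$~\cite[Section~6.3]{FFN} corresponds under $\Phi$ to taking the mirror image of a tree while keeping its colors.

\begin{lemma}\label{lem:aut}
A blossoming tree has two bicolorings, given by the two ways of coloring the $4n+2$ corners at its nodes alternately along the contour. It has at most one nontrivial automorphism. Such an automorphism exchanges the two bicolorings and fixes no synchronized node.
\end{lemma}
\begin{proof}
A choice of colors at one node extends uniquely along the plain edges. Two consecutive corners at nodes are separated on the contour by a bud or by a plain edge, so they lie in sides of different colors.

An automorphism fixes a node or a plain edge, at the center of the tree. If it preserves a bicoloring, then it fixes the two sides and the two buds of that node, or the two halves of that edge, and is thus the identity. Hence the automorphism group acts freely on the two bicolorings. If a nontrivial automorphism fixes a node, it exchanges its sides, so both of them contain a plain edge.
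\end{proof}

\subsection{Weighted trees}

\begin{defn}
A \emph{passport} $\Pi$ is a list of pairs $(w_1,m_1),\dots,(w_s,m_s)$, with $w_i\in\ZZ\setminus\{0\}$ and $m_i\in\NN$, such that $\sum_i m_iw_i=0$ and $M:=\sum_im_i\geq3$. It is \emph{generic} if $\sum_im'_iw_i\neq0$ for all integers $0\leq m'_i\leq m_i$ with $0<\sum_im'_i<M$.

A \emph{$\Pi$-tree} is a plane tree with $m_i$ vertices of \emph{class} $i$ for each $i$, these being black if $w_i>0$ and white otherwise. Each edge joins a black and a white vertex and has a positive integer weight, and the weights around a vertex of class $i$ add up to $|w_i|$.
\end{defn}

A passport does not prescribe vertex degrees. The key observation is that suitable weights nevertheless force a tree to be a subdivided blossoming tree.

\begin{lemma}\label{lem:force}
Consider a tree with vertices properly colored black and white, with $N$ black vertices, and an integer $r_v\geq0$ for each black vertex $v$. The following are equivalent:
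\begin{itemize}
\item there are positive integer edge weights with sum $N$ around each white vertex and sum $(r_v+1)N-1$ around each black vertex $v$;
\item white vertices have degree at most $2$, and each black vertex $v$ is adjacent to exactly $r_v$ white leaves.
\end{itemize}
When they exist, the weights are unique.
\end{lemma}
\begin{proof}
For an edge $e$, delete $e$ and let $h(e)\in[0\isep N-1]$ be the number of black vertices in the component of its white end. Thus $h(e)=0$ exactly when this end is a leaf.

Suppose that the weights exist. In the component just considered, the total of the sums at white vertices exceeds the total at black vertices by the weight of $e$. This weight is therefore congruent to $h(e)$ modulo $N$. As it lies in $[1\isep N]$, it equals $N$ if the white end of $e$ is a leaf, and $h(e)$ otherwise.

Now give these weights to the edges of an arbitrary tree as in the statement. The sum around a white vertex of degree $d\geq2$ is $(d-1)N$, since each black vertex is counted by all but one of the $d$ edges. The sum around a black vertex adjacent to $\ell$ white leaves is $\ell N+N-1$, since each other black vertex is counted once. The equivalence follows.
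\end{proof}

For $p\in[0\isep N]$, we define the passports
\begin{align*}
\Pi_{n,p}&=\bigl((2N-1,\,p),\ (3N-1,\,N-p),\ (-N,\,3N-1-p)\bigr),\\
\Pi_n^{\ms}&=\bigl((N-1,\,N),\ (-N,\,n-1),\ (-N,\,1)\bigr).
\end{align*}

\begin{prop}\label{prop:weighted}
These passports are generic. The $\Pi_{n,p}$-trees are in bijection with the blossoming trees of size $n$ having $p$ marked synchronized nodes. The $\Pi_n^{\ms}$-trees are in bijection with the plane trees with $n$ edges, one of them marked. Both bijections preserve automorphism groups.
\end{prop}
\begin{proof}
Black weights are $-1$ modulo $N$, and white weights are $0$ modulo $N$. A set of vertices of total weight $0$ thus contains none or all of the $N$ black vertices, and is then empty or full.

In a marked blossoming tree, merge the two adjacent buds at each marked node into one. Color the nodes black, and put a white vertex at the tip of each bud and in the middle of each plain edge. By Lemma~\ref{lem:force}, with $r_v=1$ at marked nodes and $r_v=2$ at the others, we obtain each $\Pi_{n,p}$-tree exactly once. For $\Pi_n^\ms$ we take all $r_v=0$, and the vertex of the third class is the middle of the marked edge. Automorphisms are preserved because the edge weights are unique.
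\end{proof}

\section{Weighted trees and their algebraic representation}\label{sec:algebra}

In this section $\Pi$ is any generic passport. The correspondence between weighted trees and rational functions is that of Pakovich and Zvonkin~\cite{PZ14}. The power sum equations below, and the count of trees that they give, go back to Kochetkov~\cite{Koc}. We need to keep track of the grading as well, and so we include proofs.

\subsection{The curve of a passport}

Consider the affine space $\CC^M$ of tuples $(f_1,\dots,f_s)$ of monic polynomials in $z$, with $\deg f_i=m_i$. We give the coefficient of $z^{m_i-j}$ in $f_i$ the degree $j$. The corresponding action of $\lambda\in\CC^*$ multiplies all roots by $\lambda$. List the roots of $f_1,\dots,f_s$ as $z_1,\dots,z_M$, and put $\omega_a=w_i$ when $z_a$ comes from $f_i$. Then
\[
\sigma=\sum_{a:\,\omega_a>0}z_a\qquad\text{and}\qquad P_j=\sum_{a=1}^M\omega_az_a^j
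\]
are homogeneous polynomials in the coefficients, of degrees $1$ and $j$. Note that $P_0=0$.

\begin{defn}
Let $R_\Pi=\bigoplus_jR_{\Pi,j}$ be the quotient of the coordinate ring of $\CC^M$ by the ideal $(\sigma,P_1,\dots,P_{M-2})$, and let $V_\Pi\subset\CC^M$ be the zero set of this ideal. We also put
\[
F_\Pi(q)=\frac{[2]_q\,[M-2]_q!}{[m_1]_q!\cdots[m_s]_q!}.
\]
\end{defn}

\begin{lemma}\label{lem:curve}
At every nonzero point of $V_\Pi$, the roots $z_1,\dots,z_M$ are distinct. The ring $R_\Pi$ is reduced, and its Hilbert series is $F_\Pi(q)/(1-q^2)$.
\end{lemma}
\begin{proof}
Take a point of $V_\Pi$. Let $y_1,\dots,y_r$ be the distinct values of its roots, and let $\Omega_i$ be the sum of the $\omega_a$ with $z_a=y_i$. If $r=1$, then $\sigma=0$ shows that the point is $0$. If $r\geq2$, then all $\Omega_i$ are nonzero by genericity. Since $\sum_i\Omega_iy_i^j=0$ for $j\in[0\isep M-2]$, the Vandermonde determinant rules out $r\leq M-1$.

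Near a nonzero point, the roots are thus local analytic coordinates. The differentials $dP_j=j\sum_a\omega_az_a^{j-1}dz_a$, for $j\in[1\isep M-2]$, are independent, again by Vandermonde. On the vector $(1,\dots,1)$ they take the values $jP_{j-1}=0$, while $d\sigma$ does not vanish. So the Jacobian matrix of our $M-1$ equations has rank $M-1$ on $V_\Pi\setminus\{0\}$.

It follows that $\dim V_\Pi\leq1$. The equations therefore form a regular sequence, and $R_\Pi$ is Cohen--Macaulay of dimension $1$. It is reduced away from the origin and has no embedded prime, so it is reduced. Its Hilbert series is that of a complete intersection:
\[
\frac{(1-q)\prod_{j=1}^{M-2}(1-q^j)}{\prod_{i}\prod_{j=1}^{m_i}(1-q^j)}=\frac{F_\Pi(q)}{1-q^2}.\qedhere
\]
\end{proof}

\subsection{From points to trees}

We use the following classical form of Riemann's existence theorem, see~\cite[Chapter~2]{LZ04}. Call a nonconstant rational function $\beta$ a \emph{Belyi function} if its critical values lie in $\{0,1,\infty\}$.
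\begin{itemize}
\item The set $\beta^{-1}([-\infty,0])$ is a connected bipartite map on the sphere. Its black and white vertices are the zeros and poles of $\beta$, with degrees equal to their multiplicities.
\item Each face contains one point of $\beta^{-1}(1)$. If this point has multiplicity $d$, then the face has degree $2d$, and $\beta^{-1}([0,1])$ meets it in $d$ noncrossing arcs that join the point to the $d$ black corners.
\item Every bipartite planar map arises in this way. The isomorphisms from the map of $\beta$ to that of $\tilde\beta$ correspond bijectively to the M\"obius transformations $h$ with $\beta=\tilde\beta\circ h$.
\end{itemize}

\begin{prop}\label{prop:orbits}
The $\CC^*$-orbits in $V_\Pi\setminus\{0\}$ are in bijection with the $\Pi$-trees. The points in the orbit of a tree $\tau$ have stabilizer $\mu_d$, where $d=|\Aut\tau|$.
\end{prop}
\begin{proof}
To a tuple of polynomials we associate $\beta=\prod_if_i^{w_i}$. Near $z=\infty$ we have
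\begin{equation}\label{eq:log}
\log\beta=-\sum_{j\geq1}\frac{P_j}{j}\,z^{-j},
\end{equation}
so the equations $P_1=\dots=P_{M-2}=0$ say that $\beta=1+O(z^{-(M-1)})$. At a nonzero point of $V_\Pi$, the function $\beta'/\beta$ has $M$ simple poles and is $O(z^{-M})$. Hence it equals $C/\prod_a(z-z_a)$ for a constant $C\neq0$. So $\beta$ has no critical point outside $\{z_1,\dots,z_M,\infty\}$, and $\beta-1$ vanishes to order exactly $M-1$ at $\infty$. Thus $\beta$ is a Belyi function whose map has an outer face of degree $2(M-1)>2$, all other faces having degree $2$. We collapse the latter, and weight each remaining edge by the number of edges merged into it. The result has one face. It is a $\Pi$-tree once the roots of $f_i$ are given the class $i$.

Conversely, in a $\Pi$-tree, replace each edge of weight $w$ by $w$ parallel edges, and take a Belyi function for this map. Place at $\infty$ the preimage of $1$ lying in the outer face. The function then has the form $\prod_if_i^{w_i}$, with $f_i$ vanishing at the vertices of class $i$, and it is $1+O(z^{-(M-1)})$. After a translation we have $\sigma=0$. The only M\"obius transformations that respect these two normalizations are $z\mapsto\lambda z$. This gives the bijection, and identifies $\Aut\tau$ with the stabilizer, which is a finite subgroup of $\CC^*$.
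\end{proof}

\begin{lemma}\label{lem:eval}
Choose a point $x_\tau$ in the orbit of each $\Pi$-tree $\tau$. For $j$ large enough, $h\mapsto(h(x_\tau))_\tau$ is an isomorphism from $R_{\Pi,j}$ to the space of vectors supported on the trees $\tau$ such that $|\Aut\tau|$ divides $j$.
\end{lemma}
\begin{proof}
We have $h(\lambda\cdot x)=\lambda^jh(x)$. This gives the condition on the support, and also injectivity, as $R_\Pi$ is reduced. Fix $\tau$ and let $d=|\Aut\tau|$. The union of $\{0\}$ and of the finitely many other orbits is Zariski closed and $\CC^*$-stable. So some homogeneous $h_\tau$ vanishes on it but not at $x_\tau$, and the degree of $h_\tau$ is a multiple of $d$. Since $x_\tau$ has stabilizer $\mu_d$, the degrees of its nonzero coordinates have greatest common divisor $d$. Every large multiple of $d$ is thus the degree of a monomial that is nonzero at $x_\tau$. Multiplying $h_\tau$ by such monomials proves surjectivity.
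\end{proof}

\section{The main bijection and its graded version}\label{sec:main}

\subsection{Intervals as solutions of a polynomial system}

We first prove Theorem~\ref{theo:intro}(i).

\begin{theo}\label{theo:bij}
The group $\mu_{2n+1}$ acts freely on $X_n$, and there is a bijection from $X_n/\mu_{2n+1}$ to $\cI_n$ that sends the action of $-1$ to duality and complex conjugation to the reflection involution.
\end{theo}
\begin{proof}
Take $\Pi=\Pi_{n,0}$, so that $M=4n+3$. A point with $\sigma=0$ is a pair of polynomials $f=z^N+e_2z^{N-2}+\dots+e_N$ and $g=z^{3n+2}\gamma(1/z)$, where $\gamma(0)=1$ and $\deg\gamma\leq3n+2$. With $t=1/z$, we get from~\eqref{eq:c}
\[
\beta=\frac{f^{3N-1}}{g^N}=\Bigl(\frac{\sum_jc_jt^j}{\gamma(t)}\Bigr)^N.
\]
The point lies in $V_\Pi$ if and only if $\gamma\equiv\sum_jc_jt^j$ modulo $t^{4n+2}$. This determines $\gamma$, and identifies $V_\Pi$ with the zero set of the $c_j$ for $j\in[3n+3\isep4n+1]$. On this set,
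\[
\beta=1+Nc_{4n+2}\,z^{-(4n+2)}+O(z^{-(4n+3)}),
\]
and $c_{4n+2}\neq0$ outside the origin, by the proof of Proposition~\ref{prop:orbits}. Hence $X_n$ meets each nonzero $\CC^*$-orbit of $V_\Pi$ in one orbit of $\mu_{4n+2}=\mu_{2n+1}\times\{\pm1\}$. By Propositions~\ref{prop:weighted} and~\ref{prop:orbits}, these orbits correspond to the uncolored blossoming trees of size $n$. By Lemma~\ref{lem:aut}, stabilizers are contained in $\{\pm1\}$, so $\mu_{2n+1}$ acts freely.

Let $x\in X_n$. Each of the $4n+2$ black corners of its tree is joined to $\infty$ by an arc of $\beta^{-1}([0,1])$. Since $\beta-1\sim-Nz^{-(4n+2)}$, the asymptotic directions of these arcs are the elements of $\mu_{4n+2}$, and their cyclic order is the contour order of the corners. Color a corner blue if its direction lies in $\mu_{2n+1}$, and red otherwise. The colors alternate, so by Lemma~\ref{lem:aut} we obtain a tree $B(x)\in\cB_n$.

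The action of $\lambda\in\mu_{4n+2}$ rotates the whole picture, and multiplies directions by $\lambda$. Thus $B(x)$ only depends on the $\mu_{2n+1}$-orbit of $x$, and $B((-1)\cdot x)=\dual B(x)$. An uncolored tree without symmetry corresponds to two $\mu_{2n+1}$-orbits, exchanged by $-1$, and to two elements of $\cB_n$, exchanged by $\dual$. A symmetric tree corresponds to one of each. So $B$ induces a bijection from $X_n/\mu_{2n+1}$ to $\cB_n$. Complex conjugation reflects the picture and preserves the set of directions $\mu_{2n+1}$, hence keeps the colors. We conclude by composing with $\Phi^{-1}$.
\end{proof}

\begin{rem}
For $n=2$, the system~\eqref{eq:X} reads
\[
\tfrac{40}{243}\,e_3\,(3e_3^2-e_2^3)=0,\qquad\tfrac4{729}\,e_2^2\,(2e_2^3-45e_3^2)=-1.
\]
The five solutions with $e_3=0$ form one $\mu_5$-orbit, which is the self-dual interval. The ten others form two orbits, exchanged by $e_3\mapsto-e_3$. In general, the $c_j$ have rational coefficients, so the absolute Galois group of $\QQ$ acts on $\cI_n$ and commutes with duality.
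\end{rem}

\subsection{Duality and the grading}

For $\Pi=\Pi_{n,p}$, let $\cF_\Pi$ be the set of trees in $\cB_n$ with $p$ marked synchronized nodes. For $\Pi=\Pi_n^\ms$, let $\cF_\Pi$ be the set of colored trees with a marked edge from Theorem~\ref{theo:FFN}. In both cases a $\Pi$-tree has at most one nontrivial automorphism, and this automorphism exchanges its two colorings in blue and red. This is Lemma~\ref{lem:aut} in the first case, and in the second case the automorphism has to reverse the marked edge.

A tree without symmetry thus gives two elements of $\cF_\Pi$ exchanged by $\dual$, and has trivial stabilizer. A symmetric tree gives one fixed element, and has stabilizer $\{\pm1\}$. So we may choose for each $B\in\cF_\Pi$ a point $x_B$ in the orbit of the underlying $\Pi$-tree, in such a way that $x_{\dual B}=(-1)\cdot x_B$.

\begin{theo}\label{theo:graded}
Let $\Pi$ be $\Pi_{n,p}$ or $\Pi_n^\ms$. For $j$ large enough, evaluation at the points $x_B$ is an isomorphism
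\[
R_{\Pi,j}\ \cong\ \{\varphi:\cF_\Pi\to\CC\ \mid\ \varphi\circ\dual=(-1)^j\varphi\}.
\]
Consequently $F_\Pi(q)\in\ZZ[q]$, $F_\Pi(1)=|\cF_\Pi|$, and $F_\Pi(-1)$ is the number of elements of $\cF_\Pi$ fixed by $\dual$.
\end{theo}
\begin{proof}
An even function on $\cF_\Pi$ amounts to one value for each $\Pi$-tree, and an odd function to one value for each $\Pi$-tree without symmetry. The isomorphism is therefore Lemma~\ref{lem:eval}.

Let $a$ and $b$ be the numbers of $\Pi$-trees without and with symmetry. By Lemma~\ref{lem:curve}, the coefficient of $q^j$ in $F_\Pi$ is $\dim R_{\Pi,j}-\dim R_{\Pi,j-2}$, which vanishes for large $j$. The coefficients of even degree add up to $a+b$, and those of odd degree to $a$. Hence $F_\Pi(1)=2a+b$ and $F_\Pi(-1)=b$.
\end{proof}

\subsection{Specializations}

For $\Pi=\Pi_{n,p}$, the polynomial $F_\Pi$ is
\[
L_{n,p}(q)=\frac{[2]_q\,[4n+1-p]_q!}{[p]_q!\,[n+1-p]_q!\,[3n+2-p]_q!}=\frac{[2]_q}{[n]_q[n+1]_q}\qb{n+1}{p}\qb{4n+1-p}{n-1}.
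\]
By Theorem~\ref{theo:FFN}, the set $\cF_\Pi$ corresponds to all intervals when $p=0$, and to synchronized intervals when $p=N$. For $\Pi=\Pi_n^\ms$ it corresponds to modern-synchronized intervals, and $F_\Pi(q)=\frac{[2]_q[2n-1]_q!}{[n+1]_q![n-1]_q!}$. These are the first three rows of Table~\ref{table}, which proves Theorem~\ref{theo:intro}(ii).

\begin{rem}
Douvropoulos~\cite{Dou18} used the same general idea, that of reading fixed points from the graded fibers of a polynomial map, for factorizations of Coxeter elements.
\end{rem}

\section{Counting results}\label{sec:counting}

Recall that $\qbm ab$ is $0$ if $a$ is even and $b$ is odd, and is $\binom{\lfloor a/2\rfloor}{\lfloor b/2\rfloor}$ otherwise. In particular, for an involution without fixed point on a set of size $a$, it is the number of stable subsets of size $b$.

\subsection{Intervals by number of agreements}

\begin{prop}\label{prop:refined}
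For $k\in[0\isep n-1]$, we have $J_{n,k}(q)\in\ZZ[q]$ and $J_{n,k}(1)=|\cI_{n,k}|$. The number of self-dual intervals in $\cI_{n,k}$ is $J_{n,k}(-1)$. It is $0$ for odd $k$, and for $k=2j$ it is
\[
\frac1{\lceil n/2\rceil}\binom{\lceil n/2\rceil}{j+1}\binom{\lfloor3n/2\rfloor}{j}.
\]
\end{prop}
\begin{proof}
We use the $q$-Vandermonde identity
\begin{equation}\label{eq:vdm}
\qb{a+b}{r}=\sum_iq^{i(a-r+i)}\qb{a}{r-i}\qb bi
\end{equation}
with $(a,b,r)=(N-p,3n,n-1)$. As $\qb Np\qb{N-p}{n-1-k}=\qb{k+2}p\qb N{k+2}$, it gives
\begin{equation}\label{eq:LJ}
L_{n,p}(q)=\sum_{k=0}^{n-1}q^{k(k+2-p)}\qb{k+2}{p}J_{n,k}(q).
\end{equation}
For $p\in[2\isep N]$, this is a unitriangular linear system over $\ZZ[q]$ in the $J_{n,k}$. These are thus polynomials, and their values at $\pm1$ are determined by those of the $L_{n,p}$.

Trees in $\cB_n$ have no automorphism, so Theorem~\ref{theo:graded} gives $L_{n,p}(1)=\sum_k\binom{k+2}p|\cI_{n,k}|$. Hence $J_{n,k}(1)=|\cI_{n,k}|$. Let $s_k$ be the number of self-dual intervals in $\cI_{n,k}$. By Lemma~\ref{lem:aut}, the symmetry of the tree of such an interval acts on its $k+2$ synchronized nodes without fixed point. So $s_k=0$ for odd $k$. A marked tree is fixed by $\dual$ when the tree is symmetric and its set of marks is stable. Theorem~\ref{theo:graded} now gives
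\[
L_{n,p}(-1)=\sum_{k\text{ even}}\qbm{k+2}{p}s_k=\sum_{k}(-1)^{k(k+2-p)}\qbm{k+2}{p}s_k.
\]
Comparing with~\eqref{eq:LJ}, we get $s_k=J_{n,k}(-1)$. The explicit value is read from~\eqref{eq:J}.
\end{proof}

The value at $q=1$ is the formula of~\cite{BCP}. The case $p=0$ of~\eqref{eq:LJ} reads $I_n(q)=\sum_kq^{k(k+2)}J_{n,k}(q)$, so the proposition refines Reiner's observation term by term.

\subsection{Positivity}

The positivity of $J_{n,k}(q)=\qb{n-1}k\qb{3n}k/\qb{k+2}2$ follows from~\cite{GK} when the denominator divides one of the two factors above it. This does not always happen, for instance when $(n,k)=(6,2)$. For the general case we follow the method of complete intersections used in~\cite{GLY,YZ}. It rests on the following known criterion, which we prove for completeness.

\begin{lemma}\label{lem:hall}
Let $a_1,\dots,a_r$ and $d_1,\dots,d_r$ be positive integers. Assume that, for each nonempty $S\subset[1\isep r]$, the additive monoid generated by $\{a_i:i\in S\}$ contains $d_j$ for at least $|S|$ indices $j$. Then $\prod_j[d_j]_q/\prod_i[a_i]_q\in\NN[q]$.
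\end{lemma}
\begin{proof}
Let $y_i$ be a variable of degree $a_i$, and let $E$ be the vector space of tuples $(G_1,\dots,G_r)$ with $G_j$ homogeneous of degree $d_j$. Let $T_S\subset\CC^r$ be the set of points with support $S$. Vanishing at a given point of $T_S$ imposes at least $|S|$ independent linear conditions on $E$. So the pairs made of a tuple and of a common zero in $T_S$ form a variety of dimension at most $\dim E$. By homogeneity, the nonempty fibers of its projection to $E$ have positive dimension, so the image is not dense. A generic tuple thus has $0$ as its only common zero. It is a regular sequence, and the stated quotient is the Hilbert series of $\CC[y_1,\dots,y_r]/(G_1,\dots,G_r)$.
\end{proof}

\begin{lemma}\label{lem:monoid}
Let $k\geq1$, let $\Gamma\subset\NN$ be the monoid generated by a nonempty subset of $[1\isep k+2]$, and let $A$ be a set of $k$ consecutive positive integers.
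\begin{enumerate}[label=(\alph*)]
\item We have $|\Gamma\cap A|\geq|\Gamma\cap[1\isep k]|$.
\item If $\Gamma$ is not of the form $d\NN$ and $\min A\geq2k+4$, then $|\Gamma\cap A|\geq|\Gamma\cap[3\isep k+2]|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $u$ be the largest element of $\Gamma$ below $\min A$. Adding $u$ maps $\Gamma\cap[1\isep k]$ into $\Gamma\cap A$.

For (b), let $C=\Gamma\cap[1\isep k+2]$, $m=\max C$ and $d=\gcd C$. By assumption, $d\notin\Gamma$. The residues of $C$ modulo $m$ form a set $C_1$ of size $|C|$, which contains $0$ and generates the group $H=d\ZZ/m\ZZ$. Put $C_2=C_1+C_1$ and $C_3=C_2+C_1$. Every residue in $C_3$ is represented by an element of $\Gamma$ smaller than $3m$, namely a sum of three elements of $\Gamma\cap[0\isep m-1]$. As $m\in\Gamma$ and $\min A\geq2m$, every element of $A$ with residue in $C_3$ belongs to $\Gamma$.

If both inclusions $C_1\subset C_2\subset C_3$ are strict, then $|C_3|\geq|C|+2$. Since $k\geq m-2$, the set $A$ misses at most two residues modulo $m$, and so $|\Gamma\cap A|\geq|C|$. Otherwise, $C_3$ is stable under adding $C_1$, hence equals $H$, and $\Gamma$ contains all multiples of $d$ in $A$. If $d=1$, then $|\Gamma\cap A|=k$, which suffices. If $d\geq2$, then
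\[
|\Gamma\cap A|\geq\lfloor k/d\rfloor\geq\lfloor(k+2)/d\rfloor-1\geq|C|,
\]
where the last inequality holds because $d\notin C$.
\end{proof}

\begin{prop}\label{prop:positive}
For $k\in[0\isep n-1]$, we have $J_{n,k}(q)\in\NN[q]$.
\end{prop}
\begin{proof}
We have $J_{n,0}=1$. For $k\geq1$, let $A_1=[n-k\isep n-1]$ and $A_2=[3n-k+1\isep3n]$. Then
\[
J_{n,k}(q)=\frac{\prod_{a\in A_1}[a]_q}{[1]_q\cdots[k]_q}\cdot\frac{\prod_{a\in A_2}[a]_q}{[3]_q\cdots[k+2]_q}.
\]
By Lemma~\ref{lem:hall}, it is enough to prove, for each $\Gamma$ as in Lemma~\ref{lem:monoid}, that
\begin{equation}\label{eq:hall}
|\Gamma\cap A_1|+|\Gamma\cap A_2|\geq|\Gamma\cap[1\isep k]|+|\Gamma\cap[3\isep k+2]|.
\end{equation}
Since $n\geq k+1$, we have $\min A_2\geq2k+4$. So Lemma~\ref{lem:monoid} gives~\eqref{eq:hall} unless $\Gamma=d\NN$.

For $\Gamma=d\NN$, the left side is at least $2\lfloor k/d\rfloor$. The right side equals $2\lfloor k/d\rfloor$, except when $d\geq3$ and $d$ divides $k+\delta$ for some $\delta\in\{1,2\}$, in which case it is one more. In that case, extend $A_1$ and $A_2$ by $\delta$ integers on the right. Each extended set contains $\lfloor k/d\rfloor+1$ multiples of $d$. So~\eqref{eq:hall} can only fail if $d$ divides one of $n,n+1$ and also one of $3n+1,3n+2$. This is impossible, as the last two numbers differ from $3n$ and from $3(n+1)$ by $1$ or $2$.
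\end{proof}

Propositions~\ref{prop:refined} and~\ref{prop:positive} prove Theorem~\ref{theo:intro}(iii).

\subsection{Faces of the diagonal of the associahedron}

The $d$-dimensional faces of the cellular diagonal of the associahedron are the pairs $(G,G')$ of faces of the associahedron with $\dim G+\dim G'=d$ and $\max G\leq\min G'$ in $\Tam_n$. By~\cite{BCP}, such a pair amounts to the interval $(T,T')=(\max G,\min G')$ together with $d$ of the covering relations that go down from $T$ or up from $T'$. There are $k$ such relations when $(T,T')\in\cI_{n,k}$. Duality extends to faces by $(G,G')\mapsto(\mir G',\mir G)$.

\begin{coro}
For $d\in[0\isep n-1]$, the expression
\[
\frac{[2]_q}{[3n+1]_q[3n+2]_q}\qb{n-1}{d}\qb{4n+1-d}{n+1}
\]
lies in $\NN[q]$. Its values at $1$ and $-1$ count the $d$-dimensional faces of the diagonal and the self-dual ones.
\end{coro}
\begin{proof}
The expression equals $\frac{[2]_q}{[n]_q[n+1]_q}\qb{3n}d\qb{4n+1-d}{n-1-d}$. By~\eqref{eq:vdm} with $(a,b,r)=(N,3n-d,n-1-d)$, this is
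\[
\sum_{k=d}^{n-1}q^{(k-d)(k+2)}\qb kd\,J_{n,k}(q).
\]
For a self-dual interval, duality exchanges the relations below $T$ with those above $T'$, so it leaves $\qbm kd$ subsets of size $d$ stable. We conclude by Propositions~\ref{prop:refined} and~\ref{prop:positive}.
\end{proof}

\subsection{Modern and Kreweras intervals}

Call \emph{product formula} a rational function $Q(q)=q^c\prod_i[a_i]_q/\prod_j[b_j]_q$, with $c\in\ZZ$ and $a_i,b_j$ positive integers. This allows $q$-integers in any base $q^b$. The next statement is Theorem~\ref{theo:intro}(iv).

\begin{prop}
There is no product formula $Q$ such that $Q(1)$ and $Q(-1)$ count the modern intervals of size $n$ and the self-dual ones, if $n\geq3$. The same holds for Kreweras intervals and for infinitely modern intervals, if $n\equiv3\pmod4$.
\end{prop}
\begin{proof}
Suppose that a product formula $Q$ is finite and nonzero at $-1$. Then there are as many even $a_i$ as even $b_j$, and $\pm Q(-1)$ is the product of the even $a_i$ divided by that of the even $b_j$. So $Q(1)$ and $Q(-1)$ have the same $2$-adic valuation. It is thus enough to show that the two counts have different valuations. Put $m=\lfloor n/2\rfloor$.

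By~\cite[Table~1]{FFN}, there are $\frac{3\cdot2^{n-1}}{(n+1)(n+2)}\binom{2n}n$ modern intervals, of which $\frac{2^{n-m-1}}{m+1}\binom{2m}m$ are self-dual. These numbers are $2^{n-2}Q_0(1)$ and $2^{m-1}Q_0(-1)$ for the product formula $Q_0=\frac{[3]_q[4]_q}{[n+1]_q[n+2]_q}\qb{2n-1}n$. Their valuations thus differ by $n-m-1$, which is positive for $n\geq3$.

By the same table, for odd $n$, each of the other two families has $\frac1{2n+1}\binom{3n}n$ intervals, of which $\frac1{m+1}\binom{3m+1}m$ are self-dual. These numbers are $Q_1(1)$ and $Q_1(-1)/(m+1)$ for $Q_1=\frac1{[2n+1]_q}\qb{3n}n$, and $m+1$ is even when $n\equiv3\pmod4$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Chapoton's singularity}

Chapoton~\cite{Cha23} attaches to Tamari intervals the quasi-homogeneous singularities of degree $4N$ in variables of degrees $3,\dots,N$, on account of the identity $I_n(q)=\prod_{i=3}^N[4N-i]_q/[i]_q$. Theorem~\ref{theo:bij} links such a singularity with the intervals themselves. Let $W(e_2,\dots,e_N)$ be the coefficient of $t^{4N}$ in
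\[
\frac{N}{4N-1}\bigl(1+e_2t^2+\dots+e_Nt^N\bigr)^{4-1/N},
\]
so that $\partial W/\partial e_i=c_{4N-i}$.

\begin{prop}\label{prop:morse}
Let $n\geq2$, let $G(e_3,\dots,e_N)$ be a generic homogeneous polynomial of degree $4N$, and let $W_\varepsilon=W+\varepsilon G$. For small $\varepsilon\neq0$, the polynomial $W_\varepsilon|_{e_2=0}$ has an isolated singularity. The critical points of $W_\varepsilon|_{e_2=1}$ are nondegenerate and in bijection with $\cI_n$, with duality acting by $e_i\mapsto(-1)^ie_i$. The filtration by degree on the functions on $\cI_n$ has an associated graded space with Hilbert series $I_n(q)$.
\end{prop}
\begin{proof}
We use Kouchnirenko's criterion, see~\cite[Section~2]{HK12}: a generic homogeneous polynomial of degree $D$, in variables of degrees $a_i<D$, has an isolated singularity if the hypothesis of Lemma~\ref{lem:hall} holds with $d_i=D-a_i$. Here the $d_i$ form the set $[3n+3\isep4n+1]$. For monoids $d\NN$ the hypothesis holds because $I_n(q)$ is a polynomial. For the other monoids it is Lemma~\ref{lem:monoid}(b) with $k=n-1$. So $G$ can be taken in a Zariski open set of polynomials with an isolated singularity, and $G+\varepsilon^{-1}W|_{e_2=0}$ lies in this set for all but finitely many $\varepsilon$.

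By the proof of Theorem~\ref{theo:bij}, the polynomials $c_{3n+3},\dots,c_{4n+2}$ have no common zero except the origin. By the weighted B\'ezout theorem, \eqref{eq:X} has $(2n+1)I_n(1)$ solutions counted with multiplicity. This number is $|X_n|$, so they are all simple. Replace $c_{4N-i}$ by $\partial W_\varepsilon/\partial e_i$ in~\eqref{eq:X} for each $i\geq3$. By the implicit function theorem, for small $\varepsilon$ the points of $X_n$ move to distinct solutions of the new system, compatibly with the action of $\mu_{4n+2}$. Because of the equation $c_{4n+2}=-1$, only elements of $\mu_{4n+2}$ can send one of these solutions to another. They therefore span one $\CC^*$-orbit for each blossoming tree, with the same stabilizer as before.

On these orbits $e_2\neq0$, since $W_\varepsilon|_{e_2=0}$ has no nonzero critical point. Each orbit meets the hyperplane $e_2=1$ in two points exchanged by $-1$, which coincide exactly for symmetric trees. We match them with the one or two intervals of that tree, and obtain $I_n(1)$ critical points of $W_\varepsilon|_{e_2=1}$.

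The parts of top degree of the derivatives of $W_\varepsilon|_{e_2=1}$ are the derivatives of $W_\varepsilon|_{e_2=0}$, which form a regular sequence. So the Jacobian algebra of $W_\varepsilon|_{e_2=1}$ has an associated graded algebra with Hilbert series $I_n(q)$. In particular its dimension is $I_n(1)$. Hence there is no other critical point, all are nondegenerate, and this algebra is the algebra of functions on $\cI_n$.
\end{proof}

\subsection{Reduction modulo a prime}

The expression $I_n(1)=\binom{4n+3}{n+1}/\binom{4n+3}2$ also has a meaning in our model. Reductions of power sum systems modulo primes were studied by Zapponi~\cite{Zap} for other purposes.

\begin{prop}
Assume that $\ell=4n+3$ is prime, and fix an embedding of $\QQ_\ell$ in $\CC$. Reduction modulo $\ell$ gives a bijection between $\cI_n$ and the subsets of $\FF_\ell$ of size $n+1$, up to the maps $x\mapsto ax+b$ with $a$ a nonzero square. Duality becomes $x\mapsto-x$.
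\end{prop}
\begin{proof}
Take $\Pi=\Pi_{n,0}$, so that $M=\ell$. By~\eqref{eq:log}, a positive rescaling identifies $X_n$ with the subset of $V_\Pi$ where $P_{\ell-1}=N$. In the variables $z_1,\dots,z_\ell$, the system $\sigma=P_1=\dots=P_{\ell-2}=0$, $P_{\ell-1}=N$ therefore has $N!\,(3n+2)!\,|X_n|=(\ell-1)!$ complex solutions.

Modulo $\ell$, all $\omega_a$ equal $-N$. So each of the $(\ell-1)!$ orderings of $\FF_\ell$ with $\sigma=0$ is a solution. The Jacobian matrix there is invertible, by the argument of Lemma~\ref{lem:curve} with $j$ ranging up to $\ell-1$. By Hensel's lemma these solutions lift to $\ZZ_\ell$, and the lifts exhaust the complex solutions. Keeping only the set of black roots, we identify $X_n$ with the $N$-subsets of $\FF_\ell$ of sum $0$, that is, with the $N$-subsets up to translation. Finally, $\mu_{2n+1}\subset\ZZ_\ell$ reduces onto the nonzero squares.
\end{proof}

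\subsection{Limitations}

In the setting of Proposition~\ref{prop:morse}, fix a total order on $\cI_n$. Let $\stat(I)$ be the least degree of a polynomial that vanishes at the points of all earlier intervals, but not at the point of $I$. By Gaussian elimination, the number of intervals with $\stat(I)\leq j$ is the dimension of the space of functions of degree at most $j$. Hence
\[
\sum_{I\in\cI_n}q^{\stat(I)}=I_n(q).
\]
This statistic depends on choices, and we cannot read it from the pair of binary trees. The problem of finding a combinatorial statistic with this distribution thus remains open. Theorem~\ref{theo:intro}(iii) shows that there is no numerical obstruction to a stronger requirement: that the statistic have distribution $q^{k(k+2)}J_{n,k}(q)$ on each $\cI_{n,k}$, be even on self-dual intervals, and change parity under duality on all the others.

\end{document}
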